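\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[lmargin=1.2in, rmargin=1.2in, tmargin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Deformations of quasi-categories via cofree coalgebras]{Deformations of quasi-categories in modules via cofree coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D10, 18N60 (Primary), 16E40, 18G70 (Secondary)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Dfm}{Def}
\newcommand{\fint}{\mathbf{\Delta}_{f}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ppp}{\mathcal{P}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
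\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\begin{abstract}
Borges Marques, Lowen and Mertens proved that a levelwise flat templicial module is a quasi-category if its reduction modulo a nilpotent ideal is one. We determine all ring maps for which this holds. For deg-projective quasi-categories (over a field, those with nonzero identities) we also determine the deformations themselves. We show that these quasi-categories form a category equivalent to that of connective, strictly unital $A_\infty$-categories with projective hom-modules and split units. Consequently, their square zero deformations are classified by $\HH^2$, with obstructions in $\HH^3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since Gerstenhaber's work on associative algebras \cite{Ge}, one expects the deformations of an algebraic structure to be described by a cohomology theory, with one group listing the first order deformations and the next containing the obstructions. For the dg- and $A_\infty$-categories used as spaces in noncommutative geometry, the relevant theory is Hochschild cohomology.

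Lowen and Mertens introduced a model for linear higher categories which is closer to simplicial sets \cite{LM1}. A templicial module has inner faces and degeneracies, and comultiplications in place of outer faces. It is called a quasi-category in modules if it satisfies a horn filling condition. In \cite{LM2}, they identified connective dg-categories with templicial modules carrying a Frobenius structure. They also showed that a deg-projective templicial module is a quasi-category exactly when it admits a nonassociative Frobenius structure. Further examples come from the nerves of Mertens \cite{Me}, and from the lift of Faonte's $A_\infty$-nerve \cite{Fa} which Borges Marques and Mertens constructed over a field \cite{BM}.

Deformations of templicial modules were first studied by Borges Marques, Lowen and Mertens. Their main theorem \cite[Theorem 4.8]{BLM} concerns a surjective ring map $\theta: R\lra k$ with nilpotent kernel $I$. It states that a levelwise flat templicial $R$-module $\bar X$ is a quasi-category if $k\otimes_R\bar X$ is one. We strengthen both the conclusion and the range of this theorem.

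Our principal result says what the deformations are. We prove that \emph{the $A_\infty$-nerve is an equivalence from connective, strictly unital $A_\infty$-categories with projective hom-modules and split units to deg-projective quasi-categories}, over any commutative ring (Theorem \ref{thmequiv}). This is an equivalence of ordinary categories, with no localisation on either side. It follows that \emph{the groupoid of levelwise flat deformations of a deg-projective quasi-category is equivalent to that of the corresponding $A_\infty$-category $\aaa$} (Theorem \ref{thmdef}). In particular, \emph{if $I^2=0$, there is one obstruction in $\HH^3(\aaa;I)$, and when it vanishes the deformations up to equivalence form a torsor under $\HH^2(\aaa;I)$} (Theorem \ref{thmHH}). Over a field, deg-projectivity only asks that no identity morphism is zero. It cannot be omitted from the equivalence (Example \ref{exnotnerve}).

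Our second result holds for all levelwise flat templicial modules. We show that \emph{the theorem of \cite{BLM} is true for an arbitrary ring map $R\lra k$ if and only if $k\otimes_R-$ kills no nonzero module} (Theorem \ref{thmsharp}). This includes faithfully flat maps, and for surjections it means that the kernel is T-nilpotent. Flatness of $\bar X$ cannot be dropped for any surjection with nonzero kernel (Example \ref{exflat}).

The proofs start from the characterisation of quasi-categories by wings \cite{LM2}, \cite{BLM}, which we read as the vanishing of $H^2$ of a cobar complex. For levelwise projective $X$, it says that the coalgebra underlying $X$ is cofree. The main technical step, Theorem \ref{thmnorm}, computes the cobar cohomology of $X$ from that of its coalgebra of nondegenerate simplices. The latter is then cofree as well, and becomes the reduced bar construction of $\aaa$.

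The nerve is due to \cite{BM}. To our knowledge, neither its full faithfulness nor its essential image was known, even over a field. Our treatment of split units follows Positselski \cite{Po} and Burke \cite{Bu}, and the passage from $A_\infty$-deformations to Hochschild cohomology is classical. The comparison of templicial deformations with dg- and $A_\infty$-deformations is proposed in the introductions of \cite{BLM} and \cite{LM2}. Both also announce a Hochschild complex for general templicial modules. We have not seen an account of that complex and make no comparison with it.

\section{Templicial modules and coalgebras}

This section fixes notation for coalgebras (\S\ref{parlin}) and templicial modules (\S\ref{partemp}). We then express the quasi-category property through the cobar complex (\S\ref{parcobar}) and relate it to cofreeness (\S\ref{parcofree}).

\subsection{Linear setup}\label{parlin}

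Ground rings are commutative and unital. Fix a ring $k$ and a set $S$. A \emph{quiver} is a family of $k$-modules $Q(a,a')$ with $a,a'\in S$. Quivers form an abelian monoidal category, with
$$(Q\otimes Q')(a,a'')=\bigoplus_{a'\in S}Q(a,a')\otimes_kQ'(a',a'')$$
and with unit $k_S$ equal to $k$ on the diagonal and zero elsewhere. Elements, flatness and projectivity are understood componentwise. All morphisms in this paper are the identity on $S$.

A \emph{coalgebra} $C$ is a sequence of quivers $(C_n)_{n\geq0}$ with $C_0=k_S$ and coassociative maps $\mu_{p,q}:C_{p+q}\lra C_p\otimes C_q$, such that $\mu_{0,n}$ and $\mu_{n,0}$ are the canonical isomorphisms. Let $\ppp_n$ be the poset of subsets of $[n]=\{0,\dots,n\}$ containing $0$ and $n$. For $T=\{0=t_0<\dots<t_l=n\}$ put $\ell(T)=l$ and
$$C_T=C_{t_1-t_0}\otimes\dots\otimes C_{t_l-t_{l-1}}.$$
The intervals $[t_{r-1},t_r]$ are the \emph{beads} of $T$. Comultiplication gives maps $\mu:C_T\lra C_{T'}$ for $T\subseteq T'$, so that $T\mapsto C_T$ is a functor on $\ppp_n$. We write $\mu_T$ for the map $C_n\lra C_T$.

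\subsection{Templicial modules}\label{partemp}

Let $\fint$ be the category of the ordinals $[n]$ and the monotone maps preserving both endpoints. It is monoidal under concatenation, $[p]+[q]=[p+q]$.

\begin{Def}[\cite{LM1}]
A \emph{templicial $k$-module} is a coalgebra $X$ with maps $f^*:X_n\lra X_m$, functorial in $f:[m]\to[n]$ in $\fint$, such that
\begin{equation}\label{eqnat}
\mu_{p',q'}(f+g)^*=(f^*\otimes g^*)\mu_{p,q}
\end{equation}
for all $f:[p']\to[p]$ and $g:[q']\to[q]$.
\end{Def}

Thus $X$ has inner faces $d_j=\delta_j^*:X_n\lra X_{n-1}$ for $0<j<n$ and degeneracies $s_i=\sigma_i^*:X_{n-1}\lra X_n$ for $0\leq i<n$. For $f:[m]\to[n]$ and $T\in\ppp_m$, restricting $f$ to the beads of $T$ gives a map $f^*:X_{f(T)}\lra X_T$. These maps are functorial in $f$ and commute with $\mu$.

Elements of $\sum_is_iX_{n-1}$ are called \emph{degenerate}. By \eqref{eqnat}, the quotients
$$X^{nd}_n=X_n\Big/\sum_{i}s_iX_{n-1}$$
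form a coalgebra $X^{nd}$. Let $X_n^{deg}$ be the colimit of the $X_m$ over the non-identity surjections $[n]\to[m]$. The canonical map $\can_n:X^{deg}_n\lra X_n$ has cokernel $X_n^{nd}$. As in \cite[\S 2.6]{BLM}, $X$ is \emph{deg-projective} if $\can_n$ is injective and $X^{nd}_n$ is projective for all $n$. We say that $X$ has \emph{split units} if $s_0:k_S\lra X_1$ has a retraction.

\begin{Ex}\label{exGamma}
Given a coalgebra $C$, put $(\Gamma C)_n=\bigoplus_{\sigma:[n]\twoheadrightarrow[m]}C_m$. Let $f^*$ map the summand $\sigma$ identically to the summand $\sigma f$ if $\sigma f$ is surjective, and to zero otherwise. For $p+q=n$, write $\sigma=\sigma'+\sigma''$ with domains $[p]$ and $[q]$, and let $\mu_{p,q}$ map the summand $\sigma$ to the summand $(\sigma',\sigma'')$ by the comultiplication of $C$. A concatenation is surjective exactly when both its terms are, so \eqref{eqnat} holds. Hence $\Gamma C$ is a templicial module. It has split units, $(\Gamma C)^{nd}=C$, and $\Gamma$ commutes with base change.
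\end{Ex}

\subsection{Wings and the cobar complex}\label{parcobar}

Let $n\geq1$. For a functor $Y$ from $\ppp_n$ to quivers, define a cochain complex by
$$\Omega^l(Y)=\bigoplus_{\ell(T)=l}Y_T,\qquad(\partial y)_T=\sum_{j=1}^{\ell(T)-1}(-1)^j\mu(y_{T\setminus\{t_j\}}),$$
where $\mu$ denotes the structure maps of $Y$.

\begin{Lem}\label{lemcube}
Suppose there is $0<c<n$ such that $Y_T\lra Y_{T\cup\{c\}}$ is an isomorphism for all $T$. Then $\Omega(Y)$ is acyclic.
\end{Lem}

\begin{proof}
Separate the summands with $c\notin T$ from those with $c\in T$. Up to shift and signs, this exhibits $\Omega(Y)$ as the cone of an isomorphism.
\end{proof}

For a coalgebra $C$, let $\Omega_nC$ be the complex of $T\mapsto C_T$. This is the weight $n$ part of the cobar construction. Put
$$P_nC=H^1(\Omega_nC)\subseteq C_n,\qquad W_nC=\ker(\Omega^2_nC\lra\Omega^3_nC).$$
Elements of $P_nC$ are called \emph{primitive}. An element of $W_nC$ is a family $y_i\in C_i\otimes C_{n-i}$, $0<i<n$, such that $y_i$ and $y_j$ agree in $C_{\{0,i,j,n\}}$. Hence $W_nC=\lim_{T\neq\{0,n\}}C_T$. It only involves the $C_m$ with $m<n$, and there is an exact sequence
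\begin{equation}\label{eqPW}
0\lra P_nC\lra C_n\lra W_nC\lra H^2(\Omega_nC)\lra0.
\end{equation}
We write $H^2(\Omega C)=0$ if the last term vanishes for all $n$.

By \cite[Propositions 2.8 and 2.9]{BLM}, which build on \cite{LM2}, a templicial module $X$ is a quasi-category if and only if $X_n\lra\lim_{T\neq\{0,n\}}X_T$ is surjective for all $n\geq2$. We use horn filling only through this result, which by \eqref{eqPW} takes the following form.

\begin{Prop}\label{propH2}
A templicial module $X$ is a quasi-category if and only if $H^2(\Omega X)=0$.
\end{Prop}

\subsection{Cofree coalgebras}\label{parcofree}

Let $V=(V_n)_{n\geq1}$ be a graded quiver. We always put $V_n=0$ for $n\leq0$. The \emph{cofree coalgebra} $T^cV$ has $(T^cV)_n=\bigoplus_{U\in\ppp_n}V_U$, and its comultiplication cuts words in two. Let $\pi:T^cV\lra V$ be the projection. Every degree zero map $\tau:C\lra V$ from a coalgebra lifts to a unique coalgebra morphism $\hat\tau:C\lra T^cV$, with components $\tau^{\otimes\ell(U)}\mu_U$.

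Over a field, the next result is dual to the familiar criterion for freeness of a connected graded algebra (see \cite[Chapter 1]{PP}).

\begin{Prop}\label{propcofree}
Let $C$ be a coalgebra with $H^2(\Omega C)=0$.
\begin{enumerate}
\item For every $V$, we have $P_nT^cV=V_n$ and $H^2(\Omega T^cV)=0$.
\item If a coalgebra morphism $C\lra C'$ is bijective on primitives in degrees $\leq n$, then it is bijective in degrees $\leq n$.
\item If $C$ is levelwise projective, then $PC$ is projective and $C\cong T^c(PC)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The functor $T\mapsto(T^cV)_T$ is the sum over $U\in\ppp_n$ of the functors equal to $V_U$ for $T\subseteq U$ and to zero otherwise. If $U\neq\{0,n\}$, Lemma \ref{lemcube} applies with any $c\in U\setminus\{0,n\}$.

(2) By induction, $W_nC\cong W_nC'$. Since $C_n\lra W_nC$ is surjective, so is $C'_n\lra W_nC'$. Apply the five lemma to \eqref{eqPW}.

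(3) We construct retractions $\tau_n:C_n\lra P_nC$ inductively. Given $\tau_m$ for $m<n$, the $P_mC$ are projective, and by (2) the map $\hat\tau$ identifies $C$ with $T^c(PC)$ in degrees $<n$. By (1), $W_nC\cong\bigoplus_{\ell(U)\geq2}(PC)_U$, which is projective. So \eqref{eqPW} splits and $\tau_n$ exists. Finally $\hat\tau$ is an isomorphism by (2).
\end{proof}

\section{Stability properties of the cobar complex}

We now study cobar cohomology under two operations. Base change (\S\ref{parbase}) is needed for Theorem \ref{thmsharp}. The removal of degenerate simplices (\S\ref{parnorm}) is the main input for \S\ref{parparnerve}.

\subsection{Base change}\label{parbase}

The filtration below is a counterpart of the truncated wings of \cite[\S 3.2]{BLM}. We apply it before changing rings, in the first weight where the quasi-category property might fail.

\begin{Prop}\label{propbase}
Let $C$ be a levelwise flat coalgebra over a ring $R$, and suppose $H^2(\Omega_mC)=0$ for all $m<n$. Then $H^q(\Omega_nC)=0$ for $q\geq3$, and for every ring map $R\lra k$ we have
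$$H^2(\Omega_n(k\otimes_RC))\cong k\otimes_RH^2(\Omega_nC).$$
\end{Prop}

\begin{proof}
By induction, $\Omega_mC$ has cohomology only in degree $1$ for $m<n$. For $0\leq i<n$, let $F_i\subseteq\Omega_nC$ be the subcomplex formed by the $C_T$ with $t_1\leq i$. Then $F_0=0$ and $F_{n-1}=\Omega^{\geq2}_nC$, while $F_i/F_{i-1}$ is $C_i\otimes\Omega_{n-i}C$ shifted up by one. As $C_i$ is flat, this quotient has cohomology only in degree $2$. The same then holds for $\Omega_n^{\geq2}C$, which proves the first claim.

We obtain an exact sequence
\begin{equation}\label{eqres}
0\lra W_nC\lra\Omega^2_nC\lra\cdots\lra\Omega^n_nC\lra0
\end{equation}
with all $\Omega_n^qC$ flat. Break it into short exact sequences, starting on the right. Each has flat cokernel, hence flat kernel, and remains exact after tensoring. So $W_n(k\otimes_RC)=k\otimes_RW_nC$, and the second claim follows from \eqref{eqPW}.
\end{proof}

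\subsection{Removing degenerate simplices}\label{parnorm}

We remove the degeneracies one at a time, as in the normalisation theorem for simplicial modules. For $0\leq i\leq n$ put $X_n^{(i)}=X_n/\sum_{j<i}s_jX_{n-1}$.

\begin{Lem}\label{lemsplit}
If $X$ has split units, then for $0\leq i<n$ there is a split exact sequence
$$0\lra X^{(i)}_{n-1}\xrightarrow{\ s_i\ }X_n^{(i)}\lra X_n^{(i+1)}\lra0.$$
\end{Lem}

\begin{proof}
The first map is well defined because $s_is_j=s_js_{i-1}$ for $j<i$, and its cokernel is $X_n^{(i+1)}$. Choose a retraction $v:X_1\lra k_S$ of $s_0$, and define a last face $d_n=(1\otimes v)\mu_{n-1,1}$ on $X_n$. On $X_{n-1}$ we have
$$d_{i+1}s_i=\id,\qquad d_{i+1}s_j=s_jd_i\quad(j<i).$$
For $i<n-1$ these are simplicial identities, and for $i=n-1$ they follow from \eqref{eqnat}. So $d_{i+1}$ induces a retraction of the first map.
\end{proof}

\begin{Prop}\label{propdeg}
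A templicial module is deg-projective if and only if it is levelwise projective and has split units.
\end{Prop}

\begin{proof}
If $X$ is deg-projective, then $s_0=\can_1$ splits. By Lemma \ref{lemsplit}, $X_n$ is then a finite sum of quivers $X_m^{nd}$, so it is projective.

Conversely, suppose $X$ is levelwise projective with split units. By Lemma \ref{lemsplit}, $X_n^{nd}$ is a summand of $X_n$, so it is projective. Let $u_i:X_{n-1}\lra X_n^{deg}$ be the map indexed by $\sigma_i$, and put $F_i=\sum_{j<i}u_jX_{n-1}$. Then $F_0=0$ and $F_n=X_n^{deg}$. As $u_is_j=u_js_{i-1}$ for $j<i$, the map $u_i$ induces a surjection $X_{n-1}^{(i)}\lra F_{i+1}/F_i$. Its composite with $\can_n:F_{i+1}/F_i\lra X_n^{(i)}$ is injective by Lemma \ref{lemsplit}. Hence $F_{i+1}\cap\ker(\can_n)\subseteq F_i$ for all $i$, and $\can_n$ is injective.
\end{proof}

An injective map $\iota:[m]\to[n]$ in $\fint$ induces a chain map
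$$\iota^*:\Omega_nX\lra\Omega_mX,\qquad(\iota^*y)_U=\iota^*(y_{\iota(U)}).$$
For $n\geq1$, let $J_n$ be the set of injective maps $\iota:[m]\to[n]$ in $\fint$ with $\iota(1)=1$. In sums indexed by $\iota$, the domain of $\iota$ is always called $[m]$. Note that $\id\in J_n$, and that $m\geq2$ if $n\geq2$.

\begin{Thm}\label{thmnorm}
Let $X$ be a templicial module with split units. For $n\geq2$, the map
$$(\iota^*)_\iota:\Omega_nX\lra\bigoplus_{\iota\in J_n}\Omega_mX^{nd}$$
is a quasi-isomorphism. In particular, $X$ is a quasi-category if and only if $H^2(\Omega X^{nd})=0$.
\end{Thm}

\begin{proof}
For $T\in\ppp_n$, let $X_T^{(i)}$ be the quotient of $X_T$ by the images of the maps $\sigma_j^*:X_{\sigma_j(T)}\lra X_T$ with $j<i$. Write $\Omega_n^{(i)}$ for the complex of $T\mapsto X^{(i)}_T$, so that $\Omega_n^{(0)}=\Omega_nX$ and $\Omega_n^{(n)}=\Omega_nX^{nd}$.

Let $i<n$, and let $[t,t']$ be the bead of $T$ containing $i$ and $i+1$. Then $X_T^{(i)}$ is a tensor product in which this bead contributes $X_{t'-t}^{(i-t)}$, earlier beads contribute terms of $X^{nd}$, and later beads contribute terms of $X$. Tensoring the split sequence of Lemma \ref{lemsplit} with the other factors gives an exact sequence
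$$0\lra X^{(i)}_{\sigma_i(T)}\xrightarrow{\ \sigma_i^*\ }X_T^{(i)}\lra X_T^{(i+1)}\lra0,$$
whose maps are natural in $T$. With $K_n^i$ the complex of the functor $T\mapsto X^{(i)}_{\sigma_i(T)}$ on $\ppp_n$, we get an exact sequence
\begin{equation}\label{eqK}
0\lra K^i_n\lra\Omega_n^{(i)}\lra\Omega_n^{(i+1)}\lra0.
\end{equation}

Adding $1$ to $T$ does not change $\sigma_0(T)$, and adding $n-1$ does not change $\sigma_{n-1}(T)$. By Lemma \ref{lemcube}, $K_n^0$ and $K_n^{n-1}$ are acyclic. So we have quasi-isomorphisms
\begin{equation}\label{eqends}
\Omega_nX\lra\Omega_n^{(1)},\qquad\Omega_n^{(n-1)}\lra\Omega_nX^{nd}.
\end{equation}

Now let $0<i<n-1$. Since $\sigma_j\delta_{i+1}=\delta_i\sigma_j$ for $j<i$, the chain map $\delta_{i+1}^*$ descends to $\Omega_n^{(i)}\lra\Omega_{n-1}^{(i)}$. Since $\sigma_i\delta_{i+1}=\id$, its restriction to $K_n^i$ is the projection onto the summands with $i+1\notin T$. This restriction is surjective. Its kernel is the complex of the functor equal to $X^{(i)}_{\sigma_i(T)}$ if $i+1\in T$ and to zero otherwise, which is acyclic by Lemma \ref{lemcube} with $c=i$. So $K_n^i\lra\Omega^{(i)}_{n-1}$ is a quasi-isomorphism, and by \eqref{eqK} so is
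\begin{equation}\label{eqstep}
(\delta_{i+1}^*,\mathrm{pr}):\Omega_n^{(i)}\lra\Omega_{n-1}^{(i)}\oplus\Omega_n^{(i+1)}.
\end{equation}

We deduce that for $0<i<n$, the injections $\iota$ whose image contains $\{0,\dots,i\}$ give a quasi-isomorphism $\Omega_n^{(i)}\lra\bigoplus_\iota\Omega_mX^{nd}$. For $n-i=1$ this is the second map in \eqref{eqends}. For $n-i>1$ it follows from \eqref{eqstep} by induction on $n-i$, since $\iota$ either factors through $\delta_{i+1}$ or has $i+1$ in its image. Take $i=1$ and compose with the first map in \eqref{eqends}. The last assertion follows from Proposition \ref{propH2}.
\end{proof}

\begin{Ex}\label{exthree}
Let $\varphi:M_1\lra M_0$ be a map of $k$-modules and $S=\{0,1,2\}$. Let $C_\varphi$ be the coalgebra whose only nonzero terms of positive degree are
$$C_1(0,1)=k,\qquad C_1(1,2)=M_0,\qquad C_2(0,2)=M_1,$$
with $\mu_{1,1}=\varphi$. Then $H^2(\Omega_2C_\varphi)=\coker\varphi$, and $\Omega_nC_\varphi=0$ for $n\geq3$. So $\Gamma C_\varphi$ is a quasi-category if and only if $\varphi$ is surjective.
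\end{Ex}

\section{Quasi-categories in modules as nerves}\label{parparnerve}

After some preparation on strict units (\S\ref{parunits}), we construct the $A_\infty$-nerve over a ring and establish its universal property (\S\ref{parnerve}). In \S\ref{parequiv} we combine this with Theorem \ref{thmnorm} to describe all deg-projective quasi-categories and their morphisms. Tensor products of graded maps follow the Koszul sign rule.

\subsection{Strict units}\label{parunits}

Let $V=(V_n)_{n\geq1}$ be a graded quiver with a map $e:k_S\lra V_1$, and put $B=T^cV$. For a surjection $\sigma:[n]\to[m]$, define $\sigma^*:B_m\lra B_n$ on $V_U$ as follows. It is zero if some vertex outside $U$ has more than one preimage. Otherwise it inserts $|\sigma^{-1}(u)|-1$ letters $e$ at each $u\in U$. These maps are functorial and satisfy \eqref{eqnat}. In particular $B$ has degeneracies: on $V_U$, the map $s_i$ inserts $e$ at $i$ if $i\in U$ and is zero otherwise. We have $B^{nd}=T^c(V/e)$, where $V/e$ is the cokernel of $e$.

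A homogeneous map $\phi:B\lra V$ extends to a coderivation $D_\phi=\sum1\otimes\phi\otimes1$ of $B$. A map $b:B\lra V$ of degree $-1$ is \emph{strictly unital} if
$$b(e\otimes x)=x,\qquad b(x\otimes e)=(-1)^{|x|-1}x\qquad(x\in V)$$
and $b$ kills all words of length at least $3$ containing $e$. For a given $n\geq2$, put $\kappa_0=1$, $\kappa_{n-1}=(-1)^n$ and $\kappa_i=0$ for $0<i<n-1$. Strict unitality then reads
\begin{equation}\label{eqsu}
bs_i=\kappa_i\pi\quad\text{on }B_{n-1},\qquad n\geq2,\ 0\leq i<n.
\end{equation}
Note that $b$ vanishes on $B_0$ and $B_1$ for degree reasons.

In the rest of \S\ref{parunits}, $(Z,D)$ denotes one of the following:
\begin{itemize}
\item a templicial module, with $D=\sum_{j=1}^{n-1}(-1)^{j-1}d_j$ on $Z_n$;
\item a coalgebra $B'=T^cV'$ as above, with $D=D_{b'}$ for a strictly unital $b'$.
\end{itemize}
In the first case $D^2=0$, and $D$ is a coderivation by \eqref{eqnat}.

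A map out of $Z$ is \emph{normalised} if it kills degenerate elements. A degree zero map $\tau:Z\lra V$ is \emph{unital} if $\tau s_0=e$ on $Z_0$ and $\tau$ kills degenerate elements of degree at least $2$. By \eqref{eqnat} and the formula for $\hat\tau$, this holds exactly when $\hat\tau:Z\lra B$ commutes with degeneracies. Given $b$, we put
$$\Phi(\tau)=\tau D-b\hat\tau:Z\lra V.$$
The map $\hat\tau D-D_b\hat\tau$ is a coderivation along $\hat\tau$ whose projection to $V$ is $\Phi(\tau)$. Hence
\begin{equation}\label{eqcoder}
\hat\tau D-D_b\hat\tau=\sum_{p,q,r}(\hat\tau\otimes\Phi(\tau)\otimes\hat\tau)\mu_{p,q,r},
\end{equation}
where the three factors on the right are concatenated. A unital $\tau$ with $\Phi(\tau)=0$ is called \emph{twisting}. In that case $\hat\tau D=D_b\hat\tau$.

\begin{Def}
An \emph{$A_\infty$-category} is a triple $\aaa=(V,e,b)$ with $b$ strictly unital and $bD_b=0$. An \emph{$A_\infty$-functor} $\aaa'\lra\aaa$ is a twisting map $f:B'\lra V$, and the composite of $f$ and $f'$ is $f\hat{f'}$. We call $\aaa$, or the pair $(V,e)$, \emph{admissible} if all $V_n$ are projective and $e$ has a retraction.
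\end{Def}

With $V_n=\aaa_{n-1}$, these are the usual strictly unital $A_\infty$-categories with object set $S$ which are connective, that is, concentrated in nonnegative homological degrees. The functors are the usual strictly unital ones fixing $S$.

\begin{Lem}\label{lemunit}
Let $b$ be strictly unital and let $\tau:Z\lra V$ be unital.
\begin{enumerate}
\item We have $\tau Ds_i=\kappa_i\tau$ on $Z_{n-1}$ for $n\geq2$.
\item The map $\Phi(\tau)$ is normalised.
\item The map $bD_b$ is normalised.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $w\in Z_{n-1}$ and expand $Ds_iw$. If $Z$ is templicial, the terms with $j\in\{i,i+1\}$ add up to $\kappa_iw$. If $Z=B'$, the terms in which the inserted unit is an argument of $b'$ add up to $\kappa_iw$. Indeed, one term contributes if the unit is the first or last letter, and otherwise two terms cancel. In both cases the remaining terms are degenerate elements of $Z_{n-1}$, and they are zero if $n=2$. So $\tau$ kills them.

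(2) On $Z_{n-1}$ with $n\geq2$, we have $b\hat\tau s_i=bs_i\hat\tau=\kappa_i\tau$ by \eqref{eqsu}, so (1) applies. On $Z_1$, the map $\Phi(\tau)$ lands in $V_0=0$.

(3) Expand $D_bs_iw$ as in (1). The first group of terms contributes $\kappa_ib(w)$ to $bD_bs_iw$. If $0<i<n-1$, the remaining terms have $e$ in an interior position and are killed by $b$. If $i=0$, they add up to $-e\otimes D_bw$, which $b$ sends to $-b(w)$. If $i=n-1$, they add up to $D_bw\otimes e$, which $b$ sends to $(-1)^{n-1}b(w)$. The total is zero in each case.
\end{proof}

The following description of strictly unital structures comes from \cite{Po} and \cite{Bu}.

\begin{Lem}\label{lemb0}
If $e$ has a retraction, then a strictly unital map $b^0$ exists. The strictly unital maps are exactly the $b^0+c$ with $c$ normalised of degree $-1$.
\end{Lem}

\begin{proof}
Extend a retraction $v$ by zero on $V_{\geq2}$. Put
$$b^0(x\otimes y)=v(x)y+(-1)^{|x|-1}xv(y)-v(x)v(y)e,$$
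and let $b^0$ vanish on words of other lengths. The second claim is clear from \eqref{eqsu}.
\end{proof}

\subsection{The templicial $A_\infty$-nerve}\label{parnerve}

We recast the construction of \cite[\S 3.1]{BM}, using the sign conventions of the bar construction. That paper works over a field, so we prove everything we need.

Given $(V,e)$, let $G_n$ be the quiver of families $(y_g)$, indexed by all $g:[m]\to[n]$ in $\fint$, such that $y_g\in B_m$ and $y_{g\sigma}=\sigma^*y_g$ for surjective $\sigma$. Every $g$ is uniquely a surjection followed by an injection. Hence $G_n=\bigoplus_\iota B_m$, a finite sum over the injections $\iota:[m]\to[n]$. Likewise, $G_p\otimes G_q$ consists of the families $(z_{g,h})$ compatible with surjections in both indices. The formulas
$$(f^*y)_g=y_{fg},\qquad\mu_{p,q}(y)_{g,h}=\mu(y_{g+h})$$
make $G$ a templicial module. The map $y\mapsto y_{\id}$ is a coalgebra morphism commuting with degeneracies. It thus equals $\hat\gamma$ for a unital map $\gamma:G\lra V$.

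Since $y_g=\hat\gamma g^*y$, composition with $\gamma$ is a bijection
\begin{equation}\label{eqG}
\{\text{templicial morphisms }X\to G\}\cong\{\text{unital maps }X\to V\}.
\end{equation}
The inverse sends $\tau$ to $x\mapsto(\hat\tau g^*x)_g$.

Now let $\aaa=(V,e,b)$ be an $A_\infty$-category. Write $\Phi=\Phi(\gamma):G\lra V$ and put
$$L_n=\bigoplus_{\iota\in J_n}V_m,\qquad L'_n=\bigoplus_{\iota\in J_n}V_{m-1}.$$
Define $\lambda=(\gamma\iota^*)_{\iota\in J_n}:G_n\lra L_n$ and $\lambda'=(\Phi\iota^*)_{\iota\in J_n}:G_n\lra L'_n$.

\begin{Lem}\label{lemcoord}
The map $(\lambda,\lambda')$ induces a coalgebra isomorphism $G\cong T^c(L\oplus L')$.
\end{Lem}

\begin{proof}
Let $Q_n=\bigoplus_\iota V_m$, summed over all injections into $[n]$. The maps $\gamma\iota^*$ induce a coalgebra morphism $G\lra T^cQ$. In degree $n$, its source is the sum of the $V_U$ over the pairs $(\iota,U)$ with $U\in\ppp_m$. Such a pair amounts to $T=\iota(U)\in\ppp_n$ together with an injection into each bead of $T$, and these data index the summands of the target. The morphism is the identity on corresponding summands. So $G$ is cofree, and $P_nG$ consists of the $y$ with $y_\iota\in V_m$ for all injective $\iota$.

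Let $n\geq2$. The injections outside $J_n$ are the maps $\iota\delta_1$, each for a unique $\iota\in J_n$. For $y\in P_nG$ and $\iota\in J_n$ we have
$$\gamma\iota^*y=y_\iota,\qquad\Phi\iota^*y=y_{\iota\delta_1}+\sum_{j=2}^{m-1}(-1)^{j-1}y_{\iota\delta_j}-b(y_\iota),$$
and $\iota\delta_j\in J_n$ for $j\geq2$. So $(\lambda,\lambda')$ is unitriangular on $P_nG$, hence bijective. For $n=1$ we have $L_1=V_1$ and $L'_1=0$. Proposition \ref{propcofree} finishes the proof.
\end{proof}

\begin{Def}
The \emph{nerve} $N=N_k(\aaa)$ is the subcoalgebra of $G$ corresponding to $T^cL$.
\end{Def}

It is levelwise a direct summand of $G$, so its tensor powers embed in those of $G$.

\begin{Lem}\label{lemTAN}
An element $y\in G_n$ lies in $N_n$ if and only if
\begin{equation}\label{eqTAN}
(1\otimes\Phi g^*\otimes1)\mu_{p,q,r}(y)=0
\end{equation}
for all $p+q+r=n$ and all $g$ in $\fint$ with target $[q]$. Moreover, $N$ is a templicial submodule of $G$.
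\end{Lem}

\begin{proof}
Under Lemma \ref{lemcoord}, the equations with $g\in J_q$ say that every component of $y$ involving a letter from $L'$ vanishes. So they imply $y\in N_n$.

As $N$ is a subcoalgebra, the converse follows once $\Phi g^*$ vanishes on $N_n$ for all $g$. We prove this by induction on $n$. For non-injective $g$ it holds by Lemma \ref{lemunit}(2). For injective $g$ it holds for degree reasons if $n\leq1$, and by definition if $g\in J_n$. There remains the case $g=\iota\delta_1$ with $\iota\in J_n$ and $n\geq2$. Since $D^2=0$ and $bD_b=0$, equation \eqref{eqcoder} gives
$$\Phi D=-b\hat\gamma D=-b\sum(\hat\gamma\otimes\Phi\otimes\hat\gamma)\mu.$$
Evaluate this at $\iota^*y$ with $y\in N_n$. The left side is $\Phi g^*y$, because $\iota\delta_j\in J_n$ for $j\geq2$. By \eqref{eqnat}, the right side is a sum of terms
$$-b(\hat\gamma\iota_1^*\otimes\Phi\iota_2^*\otimes\hat\gamma\iota_3^*)\mu_{p,q,r}(y),\qquad\iota=\iota_1+\iota_2+\iota_3.$$
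Those with $q<n$ vanish by induction. The one with $q=n$ vanishes since $\iota_2=\iota\in J_n$.

Finally, \eqref{eqnat} shows that each $f^*$ preserves the system \eqref{eqTAN}.
\end{proof}

\begin{Prop}\label{propnerve}
Let $\aaa=(V,e,b)$ be an $A_\infty$-category.
\begin{enumerate}
\item Composition with $\gamma$ is a bijection from templicial morphisms $X\lra N_k(\aaa)$ to twisting maps $X\lra V$. Thus $N_k$ is a functor, with $\gamma N_k(f)=f\hat\gamma$.
\item The map $\hat\lambda:N_k(\aaa)\lra T^cL$ is a coalgebra isomorphism. In particular $N_k(\aaa)$ is a quasi-category, with $N_k(\aaa)_1=V_1$ and $s_0=e$.
\item The degeneracies induced on $T^cL$ do not depend on $b$.
\item The functor $N_k$ and the maps $\gamma$ and $\lambda$ commute with arbitrary base change.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $\alpha:X\lra G$ be a templicial morphism. By Lemma \ref{lemTAN}, it lands in $N$ exactly when $\Phi\alpha=0$. As $\Phi\alpha=\Phi(\gamma\alpha)$, the claim follows from \eqref{eqG}.

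(2) This follows from the definition and Propositions \ref{propH2} and \ref{propcofree}(1).

(3) By \eqref{eqnat}, it suffices to express $\lambda s_i$ through $\lambda$ without using $b$. On $N_0$ we have $\lambda s_0=e$. For $n\geq2$ and $\iota\in J_n$, the component $\gamma\iota^*s_i=\gamma(\sigma_i\iota)^*$ is zero unless $\sigma_i\iota$ is injective. In that case $\sigma_i\iota\in J_{n-1}$, so we get a component of $\lambda$.

(4) The formation of $G$, $\gamma$, $\lambda$ and $\lambda'$ commutes with base change. Hence so do the isomorphism of Lemma \ref{lemcoord} and the summand $T^cL$. Naturality in $\aaa$ follows from (1).
\end{proof}

\subsection{The equivalence}\label{parequiv}

\begin{Lem}\label{lemrec}
Let $X$ be a quasi-category with split units, and let $\tau:X\lra V$ be a unital map which is bijective in degree $1$. The following are equivalent:
\begin{enumerate}
\item $\hat\tau$ induces an isomorphism $X^{nd}\cong B^{nd}$;
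\item $(\tau\iota^*)_{\iota\in J_n}:P_nX\lra L_n$ is bijective for all $n\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both maps are bijective in degree $1$. For $n\geq2$, the map in (2) factors as
$$P_nX\lra\bigoplus_{\iota\in J_n}P_mX^{nd}\xrightarrow{\ \oplus\tau\ }\bigoplus_{\iota\in J_n}V_m,$$
and the first arrow is bijective by Theorem \ref{thmnorm}. So (2) holds exactly when $\tau:P_mX^{nd}\lra V_m$ is bijective for all $m\geq2$. By the same theorem $H^2(\Omega X^{nd})=0$, so this is equivalent to (1) by Proposition \ref{propcofree}.
\end{proof}

\begin{Thm}\label{thmequiv}
Let $k$ be a ring and $S$ a set. The nerve $N_k$ is an equivalence from the category of admissible $A_\infty$-categories and $A_\infty$-functors to the category of deg-projective quasi-categories in $k$-modules and templicial morphisms.
\end{Thm}

\begin{proof}
Let $\aaa$ be admissible and $N=N_k(\aaa)$. By Propositions \ref{propnerve}(2) and \ref{propdeg}, $N$ is a deg-projective quasi-category. Moreover $\gamma$ satisfies condition (2) of Lemma \ref{lemrec}, so $\hat\gamma$ induces an isomorphism $N^{nd}\cong B^{nd}$.

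\emph{Full faithfulness.} Let $\aaa'=(V',e',b')$ be another $A_\infty$-category. A unital map $Z\lra V'$ consists of a unit preserving map $Z_1\lra V'_1$ and arbitrary maps $Z_n^{nd}\lra V'_n$ for $n\geq2$. So $f\mapsto f\hat\gamma$ is a bijection from unital maps $B\lra V'$ to unital maps $N\lra V'$. As $\gamma$ is twisting on $N$, we have $\Phi(f\hat\gamma)=\Phi(f)\hat\gamma$. By Lemma \ref{lemunit}(2), $\Phi(f)$ factors through $B^{nd}$, onto which $N$ surjects. Hence $f$ is twisting if and only if $f\hat\gamma$ is. Now apply Proposition \ref{propnerve}(1).

\emph{Essential surjectivity.} Let $X$ be a deg-projective quasi-category. It is levelwise projective with split units by Proposition \ref{propdeg}. By Theorem \ref{thmnorm} and Proposition \ref{propcofree}(3), $PX^{nd}$ is projective and there is a retraction $\rho:X^{nd}\lra PX^{nd}$ such that $\hat\rho$ is an isomorphism. Put
$$V_1=X_1,\qquad e=s_0,\qquad V_n=P_nX^{nd}\quad(n\geq2).$$
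Let $\tau:X\lra V$ be the identity in degree $1$ and the map induced by $\rho$ in higher degrees. Then $(V,e)$ is admissible, $\tau$ is unital, and $\hat\tau$ induces $\hat\rho:X^{nd}\cong B^{nd}$.

Choose $b^0$ as in Lemma \ref{lemb0}. By Lemma \ref{lemunit}(2), $\tau D-b^0\hat\tau$ is normalised. It therefore equals $c\hat\tau$ for a unique normalised $c:B\lra V$. The map $b=b^0+c$ is strictly unital and satisfies $\tau D=b\hat\tau$. By \eqref{eqcoder},
$$bD_b\hat\tau=b\hat\tau D=\tau D^2=0.$$
By Lemma \ref{lemunit}(3), $bD_b$ factors through $B^{nd}$, onto which $X$ surjects. So $bD_b=0$, and $\aaa=(V,e,b)$ is an admissible $A_\infty$-category.

The twisting map $\tau$ corresponds to a morphism $\alpha:X\lra N_k(\aaa)$ with $\lambda\alpha=(\tau\iota^*)_\iota$. By Lemma \ref{lemrec}, $\alpha$ is bijective on primitives. It is an isomorphism by Proposition \ref{propcofree}(2).
\end{proof}

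\begin{Ex}\label{exnotnerve}
Neither condition in Proposition \ref{propdeg} suffices on its own to make a quasi-category a nerve.

Let $k$ be a field, $S$ a point, $V=V_1=k$ and $e=0$. The templicial module $G$ is cofree by the first paragraph of the proof of Lemma \ref{lemcoord}, so it is a quasi-category. It has $G_1\neq0$ and zero unit. It is not a nerve, since an $A_\infty$-category whose strict unit is zero vanishes.

Next let $k=\mathbb Z$, and let $\varphi$ be a surjection from a free module onto $\mathbb Q$. Then $\Gamma C_\varphi$ is a levelwise flat quasi-category with split units. Its map $\mu_{1,1}$ has no section, so it is not cofree and hence not a nerve.
\end{Ex}

\section{Deformations of quasi-categories}

We fix our conventions on deformations in \S\ref{parsetup}. In \S\ref{parsharp} we find the ring maps along which the quasi-category property lifts. The deformations of deg-projective quasi-categories are identified in \S\ref{parclass} and described cohomologically in \S\ref{parHH}.

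\subsection{Deformation setup}\label{parsetup}

We say that a ring map $\theta:R\lra k$ \emph{detects modules} if $k\otimes_RM=0$ implies $M=0$ for every $R$-module $M$. Faithfully flat maps do so. An ideal $I$ is \emph{T-nilpotent} if for every sequence $r_1,r_2,\dots$ in $I$, some product $r_1\cdots r_n$ is zero. By a result of Bass (see \cite[Lemma 28.3]{AF}), $R\lra R/I$ detects modules if and only if $I$ is T-nilpotent. Nilpotent ideals are T-nilpotent. The ideal generated by the variables in
$$k[x_1,x_2,\dots]/(x_i^{i+1},\ x_ix_j\mid i\neq j),\qquad k\neq 0,$$
is T-nilpotent but not nilpotent.

Let $\theta$ be surjective. Following \cite{BLM}, an \emph{$R$-deformation} of a templicial $k$-module $X$ is a levelwise flat templicial $R$-module $\bar X$ with an isomorphism $k\otimes_R\bar X\cong X$. An \emph{equivalence} is an isomorphism compatible with these identifications. We obtain a groupoid $\Dfm_X(R)$. The groupoid $\Dfm_\aaa(R)$ of an $A_\infty$-category is defined in the same way, with invertible $A_\infty$-functors as isomorphisms.

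We record some standard facts.

\begin{Lem}\label{lemlift}
Let $k=R/I$ with $I$ T-nilpotent, and let $M$ be a flat $R$-module.
\begin{enumerate}
\item A map $M'\lra M$ which is bijective modulo $I$ is bijective.
\item If $k\otimes_RM$ is projective, so is $M$.
\item If $M$ is projective, a map $e:R\lra M$ with a retraction modulo $I$ has a retraction.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The cokernel vanishes modulo $I$, so it is zero. By flatness of $M$, the same then applies to the kernel.

(2) By Eilenberg's trick, after adding a free module to $M$ we may assume that $k\otimes_RM$ is free. Lift a basis and apply (1).

(3) Lift the retraction to $v:M\lra R$. Then $ve$ is invertible by (1).
\end{proof}

\subsection{Lifting the quasi-category property}\label{parsharp}

\begin{Thm}\label{thmsharp}
For a ring map $\theta:R\lra k$, the following are equivalent:
\begin{enumerate}
\item $\theta$ detects modules;
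\item a levelwise flat templicial $R$-module $\bar X$, with any vertex set, is a quasi-category whenever $k\otimes_R\bar X$ is one.
\end{enumerate}
If $\theta$ is surjective, they hold if and only if its kernel is T-nilpotent.
\end{Thm}

\begin{proof}
Assume (1), and let $k\otimes_R\bar X$ be a quasi-category. If $H^2(\Omega_m\bar X)=0$ for $m<n$, then Proposition \ref{propbase} gives
$$k\otimes_RH^2(\Omega_n\bar X)\cong H^2(\Omega_n(k\otimes_R\bar X))=0,$$
so $H^2(\Omega_n\bar X)=0$. By induction and Proposition \ref{propH2}, $\bar X$ is a quasi-category.

Assume (2), and let $k\otimes_RM=0$. Write $M=\coker\varphi$ for a map $\varphi$ of free $R$-modules. Then $\bar X=\Gamma C_\varphi$ is levelwise free, and $k\otimes_R\bar X$ is a quasi-category by Example \ref{exthree}. So $\bar X$ is a quasi-category, and the same example gives $M=0$.
\end{proof}

Thus (2) fails for $k[[t]]\lra k$ when $k\neq0$. A finiteness hypothesis restores it.

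\begin{Cor}
Let $\bar X$ be a templicial $R$-module such that all $\bar X_T(a,a')$ are finitely generated projective. Then $\bar X$ is a quasi-category if and only if $R/\mathfrak m\otimes_R\bar X$ is one for every maximal ideal $\mathfrak m$.
\end{Cor}

\begin{proof}
Necessity follows from Proposition \ref{propbase}. For sufficiency, repeat the induction above. Now \eqref{eqres} splits, so the components of $W_n\bar X$ and of $H^2(\Omega_n\bar X)$ are finitely generated, and Nakayama's lemma applies.
\end{proof}

\begin{Ex}\label{exflat}
Let $k=R/I$ with $I\neq0$, and let $S=\{0,1,2,3\}$. Define a coalgebra over $R$ by $C_{j-i}(i,j)=R$ for $i\leq j$, except that $C_1(1,2)=k$. All other terms are zero, and the comultiplications send $1$ to $1\otimes1$. Then $k\otimes_RC$ is cofree on its degree $1$ part. But $\Omega_3C$ is $R\lra R^2\lra k$, with $H^2\cong I$. By Theorem \ref{thmnorm}, $k\otimes_R\Gamma C$ is a quasi-category and $\Gamma C$ is not. So flatness is needed in Theorem \ref{thmsharp}.
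\end{Ex}

\subsection{Deformations of deg-projective quasi-categories}\label{parclass}

In this subsection, $k=R/I$ with $I$ T-nilpotent.

\begin{Thm}\label{thmdef}
Let $X$ be a deg-projective quasi-category in $k$-modules. Write $X\cong N_k(\aaa)$ with $\aaa$ admissible, as in Theorem \ref{thmequiv}. Then every $R$-deformation of $X$ is a deg-projective quasi-category, and the nerve induces an equivalence of groupoids
$$N_R:\Dfm_\aaa(R)\xrightarrow{\ \simeq\ }\Dfm_X(R).$$
\end{Thm}

\begin{proof}
An $R$-deformation of $X$ is a quasi-category by Theorem \ref{thmsharp}. It is deg-projective by Proposition \ref{propdeg} and Lemma \ref{lemlift}; for nilpotent $I$ this is \cite[Theorem 4.13]{BLM}. The same lemma shows that every $R$-deformation of $\aaa$ is admissible.

So $\Dfm_\aaa(R)$ is the homotopy fibre over $\aaa$ of the functor $k\otimes_R-$ between groupoids of admissible $A_\infty$-categories. Likewise, $\Dfm_X(R)$ is the homotopy fibre over $X$ of $k\otimes_R-$ between groupoids of deg-projective quasi-categories. By Theorem \ref{thmequiv} and Proposition \ref{propnerve}(4), the equivalences $N_R$ and $N_k$ identify these two functors, and hence their fibres.
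\end{proof}

\begin{Lem}\label{lemnormal}
Let $\aaa=(V,e,b)$ be admissible, and let $(\bar V,\bar e)$ be an admissible pair over $R$ reducing to $(V,e)$. Every $R$-deformation of $\aaa$ is equivalent to one of the form $(\bar V,\bar e,\bar b)$, where $\bar b$ reduces to $b$ and the identification with $\aaa$ is the identity.
\end{Lem}

\begin{proof}
Let $\aaa'=(V',e',b')$ be a deformation. It is admissible, so $e'$ splits and the $B'^{nd}_n$ are projective. Hence the given isomorphism $k\otimes_R\aaa'\lra\aaa$ lifts to a unital map $f:B'\lra\bar V$. By Lemma \ref{lemlift}(1), $f$ is bijective on $V'$, so $\hat f$ is invertible by Proposition \ref{propcofree}. Put $\bar b=fD_{b'}\hat f^{-1}$. Then $D_{\bar b}=\hat fD_{b'}\hat f^{-1}$ has square zero, and $\bar b$ reduces to $b$. As $\hat f^{-1}$ commutes with degeneracies, Lemma \ref{lemunit}(1) gives $\bar bs_i=\kappa_if\hat f^{-1}=\kappa_i\pi$. So $\bar b$ is strictly unital, and $f$ is the required equivalence.
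\end{proof}

\begin{Cor}
Suppose $R$ is a $k$-algebra with augmentation $\theta$, and let $X$ be a deg-projective quasi-category. Every $R$-deformation of $X$ is equivalent to one which differs from $R\otimes_kX$ only in its inner face maps.
\end{Cor}

\begin{proof}
Apply Theorem \ref{thmdef}, then Lemma \ref{lemnormal} with $\bar V=R\otimes_kV$ and $\bar e=R\otimes_ke$, and then Proposition \ref{propnerve}(2)--(4).
\end{proof}

\begin{Ex}
Let $\ccc$ be a $k$-linear category with projective hom-modules and split units, viewed as an $A_\infty$-category with $V=V_1$. Then $L=V$. The projection from the nerve $(\ccc^{\otimes n})_n$ of \cite{LM1} to $\ccc$ is twisting, and it identifies this nerve with $N_k(\ccc)$ by Proposition \ref{propcofree}. Any deformation of $\ccc$ has $\bar V=\bar V_1$, because $\theta$ detects modules. So every deformation of $N_k(\ccc)$ is the nerve of a linear deformation of $\ccc$. This is a converse to \cite[Example 4.3]{BLM}.
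\end{Ex}

\subsection{Hochschild cohomology}\label{parHH}

Let $\aaa$ be admissible and let $M$ be a $k$-module. The normalised Hochschild complex of $\aaa$ with coefficients in $M\otimes_k\aaa$ is
$$\mathbf C^{i+1}(\aaa;M)=\prod_{n\geq0}\Hom(B_n^{nd},M\otimes_kV_{n-i}),\qquad\delta\phi=bD_\phi-(-1)^i\phi D_b.$$
Here $D_\phi$ takes values in $M\otimes_kB$, on which $b$ acts through the second factor. We write $\HH^*(\aaa;M)$ for its cohomology. For $i\geq0$ the factor with $n=0$ vanishes, so no curvature terms occur.

\begin{Thm}\label{thmHH}
Let $k=R/I$ with $I^2=0$. Let $X$ be a deg-projective quasi-category in $k$-modules, and write $X\cong N_k(\aaa)$ with $\aaa$ admissible.
\begin{enumerate}
\item There is a class in $\HH^3(\aaa;I)$ which vanishes if and only if $X$ has an $R$-deformation.
\item If it vanishes, the equivalence classes of $R$-deformations of $X$ form a torsor under $\HH^2(\aaa;I)$.
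\item The self-equivalences of any $R$-deformation form a group isomorphic to that of the cocycles in $\mathbf C^1(\aaa;I)$.
\end{enumerate}
In particular, first order deformations of $X$ are classified by $\HH^2(\aaa;k)$.
\end{Thm}

\begin{proof}
By Theorem \ref{thmdef} we may work in $\Dfm_\aaa(R)$, where we follow the classical argument (compare \cite{Ge}, \cite{Bu}). Idempotents lift along square zero ideals, so projective $k$-modules lift to projective $R$-modules. Using Lemma \ref{lemlift}(3), we may thus fix an admissible pair $(\bar V,\bar e)$ reducing to $(V,e)$. By flatness, $I\bar V=I\otimes_kV$. Hence $\mathbf C^{i+1}(\aaa;I)$ is the module of normalised maps $T^c\bar V\lra\bar V$ of degree $-i$ which vanish modulo $I$.

By Lemma \ref{lemb0} and projectivity of $(T^c\bar V)^{nd}$, the map $b$ has strictly unital lifts $\bar b$, and they form a torsor under $\mathbf C^2(\aaa;I)$. By Lemma \ref{lemunit}(3), $o(\bar b)=\bar bD_{\bar b}$ lies in $\mathbf C^3(\aaa;I)$. Its coderivation is $D_{\bar b}^2$, so
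$$\delta o(\bar b)=\bar bD_{\bar b}^2-(\bar bD_{\bar b})D_{\bar b}=0.$$
Since $I^2=0$, we have $o(\bar b+\phi)=o(\bar b)+\delta\phi$ for $\phi\in\mathbf C^2(\aaa;I)$. So the class of $o(\bar b)$ vanishes exactly when some lift is an $A_\infty$-structure. With Lemma \ref{lemnormal}, this proves (1). When such lifts exist, they form a torsor under the $2$-cocycles.

The unital maps $T^c\bar V\lra\bar V$ reducing to the identity functor are the $f=\pi+\psi$ with $\psi\in\mathbf C^1(\aaa;I)$. They satisfy $\hat f=\id+D_\psi$, so they compose by adding the $\psi$ and are invertible. Such an $f$ is an $A_\infty$-functor from $\bar b$ to $\bar b+\phi$ exactly when
$$(\pi+\psi)D_{\bar b}=(\bar b+\phi)(\id+D_\psi),$$
that is, when $\phi=-\delta\psi$. With Lemma \ref{lemnormal}, this proves (2) and (3). For $R=k[\epsilon]/(\epsilon^2)$, the deformation $R\otimes_kX$ trivialises the torsor.
\end{proof}

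\begin{thebibliography}{BLM}

\bibitem[AF]{AF} F. W. Anderson and K. R. Fuller, \emph{Rings and categories of modules}, 2nd ed., Graduate Texts in Mathematics 13, Springer, 1992.

\bibitem[BLM]{BLM} V. Borges Marques, W. Lowen and A. Mertens, \emph{Deformations of quasi-categories in modules}, arXiv:2308.09148.

\bibitem[BM]{BM} V. Borges Marques and A. Mertens, \emph{Templicial nerve of an $A_\infty$-category}, arXiv:2411.19751.

\bibitem[Bu]{Bu} J. Burke, \emph{Strictly unital $A_\infty$-algebras}, arXiv:1801.06943.

\bibitem[Fa]{Fa} G. Faonte, \emph{Simplicial nerve of an $A_\infty$-category}, arXiv:1312.2127.

\bibitem[Ge]{Ge} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. (2) 79 (1964), 59--103.

\bibitem[LM1]{LM1} W. Lowen and A. Mertens, \emph{Enriched quasi-categories and the templicial homotopy coherent nerve}, arXiv:2302.02484.

\bibitem[LM2]{LM2} W. Lowen and A. Mertens, \emph{Frobenius templicial modules and the dg-nerve}, arXiv:2005.04778.

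\bibitem[Me]{Me} A. Mertens, \emph{Nerves of enriched categories via necklaces}, J. London Math. Soc. 113 (2026), e70573.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[Po]{Po} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), no. 996.

\end{thebibliography}

\end{document}
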